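\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bdry}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rim}{rim}

\title{A Short Proof That $K_h$-Minor-Free Graphs Have\\ Balanced Separators of Size $6h\sqrt{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conroy, Le, and Spalding-Jamieson~\cite{CLS26}, and independently Lin~\cite{Lin26}, recently proved the conjecture of Alon, Seymour, and Thomas that excluding a $K_h$ minor forces a balanced separator of size $O(h\sqrt n)$. We give a short, self-contained proof, with the improved bound $6h\sqrt n$. Both earlier proofs chain together optimal transport plans to build a short walk through $k$ large sets in an expander. We obtain this walk by splitting the sets into two groups with fair coins and applying Bessel's inequality. The separator is then the boundary of a single extremal set.
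\end{abstract}

\paragraph{AI Disclosure.} This paper was written by an AI system (Claude). Its proofs have not been refereed or formally verified.

\section{Introduction}

Lipton and Tarjan~\cite{LT79} discovered that a planar graph on $n$ vertices can be cut into substantially smaller pieces by deleting $O(\sqrt n)$ vertices. To be precise, call a set of vertices an \emph{$\alpha$-balanced separator} if deleting it leaves no component with more than $\alpha n$ vertices; we take $\alpha=2/3$ unless we say otherwise. Alon, Seymour, and Thomas~\cite{AST90} found balanced separators of size $O(h^{3/2}\sqrt n)$ in all graphs with no $K_h$ minor. They expected the true dependence on $h$ to be linear, which cubic expanders show would be optimal.

\begin{conjecture}[\cite{AST90}]\label{conj:ast}
For some absolute constant $c$, every $n$-vertex graph with no $K_h$ minor has a balanced separator with at most $ch\sqrt n$ vertices.
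\end{conjecture}

Table~\ref{tab:history} traces the progress on this problem. Plotkin, Rao, and Smith~\cite{PRS94} came within a factor $\sqrt{\log n}$ of the conjecture, and Le~\cite{Le26} came within a factor $\sqrt{\log h}$. Conjecture~\ref{conj:ast} was then settled twice in 2026, by Conroy, Le, and Spalding-Jamieson~\cite{CLS26} and by Lin~\cite{Lin26}. These are the only proofs we know of, and both go through optimal transport.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Separator size & Reference & Method \\
\midrule
$O(h^{3/2}\sqrt n)$ & \cite{AST90} & small connecting trees \\
$O(h\sqrt{n\log n})$ & \cite{PRS94} & ball growing \\
$O(h\sqrt n+f(h))$ & \cite{KR10} & structure theorem (announced) \\
$O(h\log h\log\log h\cdot\sqrt n)$ & \cite{SpJ25} & reweighted spectral partitioning \\
$O(h\sqrt{n\log h})$ & \cite{Le26} & padded decompositions \\
$16h\sqrt n$ with $\alpha=3/4$ & \cite{CLS26} & optimal transport \\
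$14h\sqrt n$ with $\alpha=2/3$ & \cite{Lin26} & optimal transport \\
$6h\sqrt n$ with $\alpha=2/3$ & Theorem~\ref{thm:main} & Bessel's inequality \\
\bottomrule
\end{tabular}
\caption{Separators in graphs with $n$ vertices and no $K_h$ minor.}
\label{tab:history}
\end{table}

We give a simpler proof of the following statement, which implies the main theorems of both papers.

\begin{restatable}{theorem}{SepMain}\label{thm:main}
For every $h\ge1$, every $n$-vertex graph $G$ with no $K_h$ minor has a $2/3$-balanced separator with at most $6h\sqrt n$ vertices.
\end{restatable}

The proof occupies Sections~\ref{sec:walk} and~\ref{sec:separator} and invokes no outside result. Two ideas make it short.

\paragraph{The first idea} is a new proof of the hitting walk theorem of~\cite{CLS26,Lin26}, which is where the difficulty lies. For a set $A$ of vertices in a graph $H$, let $\rim(A)$ be the set of vertices of $A$ that have a neighbor in $V(H)\setminus A$. For $0<\psi<1$, we call a connected graph $H$ a \emph{$\psi$-expander} if $|\rim(A)|\ge\psi|A|$ whenever $|A|\le|V(H)|/2$.\footnote{The earlier papers count the neighbors outside $A$ instead. Expansion $\psi$ in their sense, applied to $A\setminus\rim(A)$, gives expansion $\psi/(1+\psi)$ in ours.}

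\begin{restatable}[Short Hitting Walk]{theorem}{HittingThm}\label{thm:hitting}
Let $H$ be a $\psi$-expander on $m$ vertices, and let $X_1,\dots,X_k$ be sets of at least $m/k$ vertices each, which may overlap or coincide. Then some walk of length at most $6k/\psi$ meets all of them.
\end{restatable}

The earlier proofs construct the walk one set at a time. Each step follows an optimal transport plan from the sets already visited to the remaining ones. Its cost is estimated through Kantorovich--Rubinstein duality, a variance bound for Lipschitz functions, and a covariance computation for random subsets of a given size. One must also prove that consecutive plans fit together, by tracking the distribution of a random process~\cite{CLS26} or by decomposing a flow~\cite{Lin26}. Of these ingredients we keep only the variance bound. We apply it directly to the \emph{optimal} length of a hitting walk, viewed as a function of the starting vertex, so there is no walk to construct.

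\paragraph{The second idea} is to describe the separator without an algorithm. We define a class of vertex sets whose boundaries are small by definition, and take a smallest one with at least $n/3$ vertices. The three operations used to analyze it are those of~\cite{CLS26,Lin26}. However, a single appeal to minimality replaces the loop, the termination proof, and the charging argument.

\paragraph{On notation.} Graphs are finite, and $[k]=\{1,\dots,k\}$. The length of a walk is its number of steps. For $U\subseteq V(G)$, the \emph{boundary} $\bdry U$ consists of the vertices outside $U$ with a neighbor in $U$. A function $f:V(H)\to\mathbb Z$ is \emph{Lipschitz} if its values at adjacent vertices differ by at most $1$, and $\bar f$ denotes its average over $V(H)$.

\subsection{Related work}

Enclosing a shrinking region by the branch sets of a clique minor, and arguing from an extremal choice, both go back to~\cite{AST90}. Paying for a sparse cut with the vertices it cuts off is due to~\cite{PRS94}, and Le~\cite{Le26} combined the two methods. The statement of Theorem~\ref{thm:hitting}, up to constants, and the reduction to it belong to~\cite{CLS26,Lin26}. Earlier, Krivelevich and Nenadov~\cite{KN21} built clique minors in edge expanders from connected hitting sets found by random walks.

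Our tools are classical. The variance bound (Lemma~\ref{lem:variance}) is a standard form of concentration on expanders~\cite{AM85,BHT00}, and we prove it by the same level-set argument as Lin~\cite[Lemma~2.1]{Lin26}. The functions $f_I$ below are the analogue, for sets, of the table in the Bellman--Held--Karp algorithm~\cite{Bel62,HK62}. Bessel's inequality for random signs is a basic fact of Fourier analysis on the cube~\cite{OD14}; it plays the role of the covariance computation in~\cite{CLS26,Lin26}. What we believe to be new is Lemma~\ref{lem:marginal} and the derivation of Theorem~\ref{thm:hitting} from it.

Like~\cite{CLS26}, we address existence only. For fast algorithms with a slightly worse dependence on $h$, see~\cite{LS26}.

\subsection{Proof overview}

\paragraph{The separator.} We allow a set $U$ to have $O(\sqrt n)$ boundary vertices in each branch set of a clique minor, and $O(h/\sqrt n)$ further boundary vertices for each vertex outside $U$. If $U$ is large and connected, we can shrink it within this allowance. We cut off a poorly expanding set, or push a branch set forward to a thin breadth-first layer, or, when neither is possible, obtain a new branch set from Theorem~\ref{thm:hitting}.

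\paragraph{The hitting walk.} Toss a coin for each $X_i$ to decide whether it must be visited, and consider the cost of visiting the chosen sets from a starting vertex $v$. By expansion, this cost is close to its average over all starting vertices. But if $v\in X_i$, the cost from $v$ ignores the $i$th coin. So whatever effect that coin has on the average appears as a \emph{deviation} from the average at every vertex of $X_i$. The coins are independent, so the squares of these deviations add up. Hence some coin has little effect, and we discard its set and repeat. This bounds the cost of visiting a random half of the sets, and two complementary halves give the whole walk.

\section{Short Hitting Walks from Coin Tosses}\label{sec:walk}

This section is devoted to the following theorem.

\HittingThm*

For $I\subseteq[k]$ and $v\in V(H)$, let $f_I(v)$ be the length of a shortest walk that starts at $v$ and meets $X_i$ for every $i\in I$. Such walks exist because $H$ is connected and the sets are nonempty. We use two properties.
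\begin{enumerate}
\item[(P1)] Each $f_I$ is Lipschitz, since a walk may begin by stepping to a neighbor.
\item[(P2)] If $v\in X_i$, then $f_{I\cup\{i\}}(v)=f_{I\setminus\{i\}}(v)$, since every walk from $v$ meets $X_i$.
\end{enumerate}
For $S\subseteq[k]$, define
\[
\Phi(S)=\bbE\bigl[\bar f_I\bigr],\qquad\text{where $I$ is a uniformly random subset of $S$.}
\]

\begin{restatable}{lemma}{Marginal}\label{lem:marginal}
Every nonempty $S\subseteq[k]$ contains an index $i$ with
\[
\Phi(S)-\Phi(S\setminus\{i\})\le\frac1\psi\sqrt{\frac{2k}{|S|}}.
\]
\end{restatable}

We prove the lemma in Section~\ref{subsec:marginal}, after deriving the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Starting from $S=[k]$, remove indices one at a time using Lemma~\ref{lem:marginal}. Since $\Phi(\varnothing)=0$,
\[
\Phi([k])\le\frac{\sqrt{2k}}{\psi}\sum_{t=1}^k\frac1{\sqrt t}\le\frac{\sqrt{2k}}{\psi}\cdot2\sqrt k<\frac{3k}{\psi}.
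\]
Choose $v\in V(H)$ and $I\subseteq[k]$ independently and uniformly. The complement of $I$ is also uniform, so $f_I(v)+f_{[k]\setminus I}(v)$ has expectation $2\Phi([k])<6k/\psi$. Fix $v$ and $I$ for which this sum is less than $6k/\psi$. The two corresponding walks both start at $v$, and together they meet every $X_i$. Traverse the first one backwards and then the second one forwards.
\end{proof}

\subsection{Lipschitz functions and vertex expansion}

\begin{lemma}\label{lem:variance}
If $f$ is a Lipschitz function on an $m$-vertex $\psi$-expander, then $\sum_v(f(v)-\bar f)^2\le 2m/\psi^2$.
\end{lemma}

\begin{proof}
Let the integer $\mu$ be a median of $f$. For integers $j\ge0$, let $A_j=\{v:f(v)>\mu+j\}$, so that $|A_j|\le m/2$. Every neighbor of a vertex of $A_{j+1}$ lies in $A_j$. Hence $A_{j+1}\subseteq A_j\setminus\rim(A_j)$, and $|A_{j+1}|\le(1-\psi)|A_j|$. The same argument applies to $-f$, so at most $(1-\psi)^jm$ vertices satisfy $|f(v)-\mu|>j$. The mean minimizes the sum of squared deviations, and $t^2=\sum_{0\le j<t}(2j+1)$ for every integer $t\ge0$. Therefore
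\[
\sum_v(f(v)-\bar f)^2\le\sum_v(f(v)-\mu)^2\le m\sum_{j\ge0}(2j+1)(1-\psi)^j=\frac{(2-\psi)\,m}{\psi^2}.\qedhere
\]
\end{proof}

\subsection{Bounding the cost of one set}\label{subsec:marginal}

\Marginal*

\begin{proof}
Let $I$ be a uniformly random subset of $S$. For $i\in S$, put $\eps_i=1$ if $i\in I$ and $\eps_i=-1$ otherwise. These are independent uniform signs, so every real function $Y$ of $I$ satisfies Bessel's inequality
\begin{equation}\label{eq:bessel}
\sum_{i\in S}\bigl(\bbE[\eps_iY]\bigr)^2\le\bbE[Y^2].
\end{equation}
(The right side minus the left side is the expected square of $Y-\sum_i\bbE[\eps_iY]\,\eps_i$.)

Let $\delta_i=\Phi(S)-\Phi(S\setminus\{i\})$. Since $\Phi(S\setminus\{i\})=\bbE[\bar f_I\mid i\notin I]$, we have
\[
\delta_i=\tfrac12\,\bbE[\bar f_I\mid i\in I]-\tfrac12\,\bbE[\bar f_I\mid i\notin I]=\bbE[\eps_i\bar f_I].
\]
Fix a vertex $v$ and take $Y=\bar f_I-f_I(v)$. If $v\in X_i$, then $\bbE[\eps_if_I(v)]=0$ by (P2), and so $\bbE[\eps_iY]=\delta_i$. Keeping only these terms of~\eqref{eq:bessel}, we get
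\[
\sum_{i\in S:\ v\in X_i}\delta_i^2\le\bbE\bigl[(f_I(v)-\bar f_I)^2\bigr].
\]
Now sum over $v$. By (P1), Lemma~\ref{lem:variance} applies to every $f_I$, and thus
\[
\frac mk\sum_{i\in S}\delta_i^2\le\sum_{i\in S}|X_i|\,\delta_i^2\le\bbE\Bigl[\sum_v(f_I(v)-\bar f_I)^2\Bigr]\le\frac{2m}{\psi^2}.
\]
Hence $\delta_i^2\le 2k/(\psi^2|S|)$ for some $i\in S$.
\end{proof}

\section{The Separator}\label{sec:separator}

Let $G$ have $n$ vertices and no $K_h$ minor. If $n\le6h\sqrt n$, then $V(G)$ is a small enough separator. So assume $\sqrt n>6h$. Then $G$ is nonempty, so $h\ge2$ and $\sqrt n>12$. Put
\[
s=3\sqrt n<\frac n4\qquad\text{and}\qquad\psi=\frac{3h}{\sqrt n}<\frac12.
\]
A \emph{clique model} is a possibly empty family $\cK$ of disjoint nonempty vertex sets, called \emph{branch sets}, such that each induces a connected subgraph and every two are joined by an edge. We write $V(\cK)$ for their union. Every clique model in $G$ has fewer than $h$ branch sets.

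\begin{definition}
A clique model $\cK$ \emph{fences} a set $U\subseteq V(G)\setminus V(\cK)$ if
\begin{enumerate}
\item[\textup{(F1)}] $|C\cap\bdry U|\le s$ for every $C\in\cK$, and
\item[\textup{(F2)}] $|\bdry U\setminus V(\cK)|\le\psi\,(n-|U|)$.
\end{enumerate}
A set is \emph{fenced} if some clique model fences it.
\end{definition}

Adding up (F1) and (F2) shows that every fenced set $U$ satisfies
\begin{equation}\label{eq:size}
|\bdry U|\le hs+\psi n=6h\sqrt n.
\end{equation}

\begin{lemma}[Balance]\label{lem:balance}
If $U$ is a smallest fenced set with at least $n/3$ vertices, then $\bdry U$ is a balanced separator.
\end{lemma}

\begin{proof}
Let $\cK$ fence $U$. Discarding the branch sets that miss $\bdry U$ preserves (F1) and (F2), so we may assume that every branch set has a neighbor in $U$.

Suppose that $G-\bdry U$ has a component whose vertex set $D$ has size greater than $2n/3$. Then $D$ meets $U$, and so $D\subseteq U$. As $\bdry D\subseteq\bdry U$, the model $\cK$ also fences $D$, and minimality gives $D=U$. Thus $H=G[U]$ is connected and has $m>2n/3$ vertices.

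We will find a nonempty set $A\subseteq U$ with $|A|\le m/2$ such that $U\setminus A$ is fenced. Since $|U\setminus A|\ge m/2>n/3$, this contradicts the choice of $U$. With rims taken in $H$, every $A\subseteq U$ satisfies
\begin{equation}\label{eq:new-boundary}
\bdry(U\setminus A)\subseteq\bdry U\cup\rim(A).
\end{equation}
So when $U$ is replaced by $U\setminus A$, condition (F1) persists for every branch set that we leave unchanged. Condition (F2) persists if we add all of $A$ to the model, as we will in Cases~2 and~3.

For $C\in\cK$ and $j\ge0$, let $B_j(C)$ be the set of vertices within distance $j$, in $H$, of the nonempty set $U\cap\bdry C$. Put $B_{-1}(C)=\varnothing$ and $r=\lfloor m/(hs)\rfloor$.

\begin{itemize}
\item \textbf{Case 1: $H$ is not a $\psi$-expander.}

Take $A\subseteq U$ with $|A|\le m/2$ and $|\rim(A)|<\psi|A|$. When we remove $A$ from $U$, the left side of (F2) grows by at most $|\rim(A)|$, by~\eqref{eq:new-boundary}, while the right side grows by $\psi|A|$. So $\cK$ fences $U\setminus A$.

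\item \textbf{Case 2: $|B_r(C)|<m/h$ for some $C\in\cK$.}

Since $m/h<(r+1)s$, some layer $B_j(C)\setminus B_{j-1}(C)$ with $0\le j\le r$ has fewer than $s$ vertices. Take $A=B_j(C)$. Then $0<|A|<m/h\le m/2$, and $\rim(A)$ lies in that layer. Replace $C$ by the connected set $C\cup A$. All neighbors of $C$ in $U$ belong to $A$, so $C\cup A$ meets $\bdry(U\setminus A)$ only in $\rim(A)$. Hence the new model fences $U\setminus A$.

\item \textbf{Case 3: Neither of the above holds.}

Apply Theorem~\ref{thm:hitting} to $H$ and the sets $B_r(C)$ for $C\in\cK$, adding copies of $U$ until there are $h$ sets. We obtain a walk of length at most $6h/\psi=2\sqrt n$ that meets every $B_r(C)$. For each $C\in\cK$, join the walk to $U\cap\bdry C$ by a path in $H$ of length at most $r$. Let $A$ consist of the vertices of the walk and of these paths. Then $A$ is nonempty, connected, and adjacent to every branch set. Since $hr\le n/s=\sqrt n/3$,
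\[
|A|\le2\sqrt n+1+hr\le s<m/2.
\]
So $\cK\cup\{A\}$ is a clique model that fences $U\setminus A$.\qedhere
\end{itemize}
\end{proof}

\SepMain*

\begin{proof}
The empty model fences $V(G)$, so there is a smallest fenced set $U$ with at least $n/3$ vertices. Its boundary is a balanced separator by Lemma~\ref{lem:balance}, and it has at most $6h\sqrt n$ vertices by~\eqref{eq:size}.
\end{proof}

\end{document}
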